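\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\def\BK{{\mathbb{K}}}
\def\BZ{{\mathbb{Z}}}
\def\CE{{\mathcal{E}}}
\def\CR{{\mathcal{R}}}
\def\U{{\mathbf{U}}}
\def\ph{\varphi}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}

\begin{document}

\title{The elliptic Hall algebra is rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic Hall algebra, also known as quantum toroidal $\mathfrak{gl}_1$, has a well-known $SL_2(\BZ)$ symmetry. We determine all algebra homomorphisms between elliptic Hall algebras, for arbitrary central charges and arbitrary parameters $q_1,q_2,q_3$ that are not roots of unity. A homomorphism either kills all generators, or is an isomorphism that permutes them up to scalars. This solves the automorphism problem, the isomorphism problem and the analogue of Dixmier's problem for these algebras.
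\end{abstract}

\maketitle

\section{Introduction}

\subsection{The title}

An algebra is often called ``rigid'' if it has no automorphisms beyond the evident ones. This holds for $U_q(\mathfrak{sl}_2)$ by \cite{AC}, and for positive halves of quantum groups of finite type by Yakimov's proof of the Andruskiewitsch-Dumas conjecture (\cite{Y}). One may ask for more, as Dixmier did for the Weyl algebra (\cite{D}), namely that all endomorphisms be automorphisms. This is known for simple quantum tori (\cite{R}) and for certain quantum generalized Weyl algebras (\cite{KL}). We use the word in a sense that includes both of the above: the source and the target are allowed to be different members of a family, and the only homomorphisms between them are the evident ones.

\subsection{Algebras}

Let $\BK$ be a field of characteristic $0$. Our family is indexed by
\begin{equation}\label{eqn:data}
q=(q_1,q_2,q_3)\in(\BK^*)^3 \qquad\text{and}\qquad c\in\operatorname{Hom}(\BZ^2,\BK^*)
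\end{equation}
where $q_1q_2q_3=1$ and no $q_i$ is a root of unity. The order of the $q_i$ plays no role, so equalities between such triples are understood up to permutation. The elliptic Hall algebra of Burban and Schiffmann (\cite{BS}) with central charge $c$ is
$$
\CE_{q,c}=\BK\big\langle u_x\big\rangle_{x\in\BZ^2\setminus 0}\Big/\Big(\text{relations \eqref{eqn:rel 1}-\eqref{eqn:rel 2}}\Big)
$$
If the scalars $c(x)$ are replaced by central generators $\kappa_x$, with $\kappa_0=1$ and $\kappa_x\kappa_y=\kappa_{x+y}$, one obtains the algebra $\U_q$ called quantum toroidal $\mathfrak{gl}_1$ (\cite{M,S}). These algebras are also stable limits of spherical double affine Hecke algebras (\cite{SV1}) and doubles of shuffle algebras (\cite{N}), and they act on the $K$-theory of Hilbert schemes (\cite{SV2}).

\subsection{Homomorphisms}

Much of the theory of these algebras rests on the fact that $SL_2(\BZ)$ acts on the indices $x$. Burban and Schiffmann obtained this symmetry from Fourier-Mukai transforms, and the rotation by $90^\circ$ is Miki's automorphism (\cite{M}). Together with rescalings, sign changes and a reflection that inverts $q$, it generates the \emph{standard isomorphisms} of Subsection \ref{sub:standard}. To our knowledge, it was not known for any $q$ and $c$ whether other automorphisms exist. Let us call a homomorphism \emph{trivial} if it sends every $u_x$ to $0$.

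\begin{theorem}\label{thm:main}
(proved in Section \ref{sec:hom}) Every non-trivial $\BK$-algebra homomorphism
$$
\CE_{q',c'}\longrightarrow\CE_{q,c}
$$
is a standard isomorphism.
\end{theorem}

\noindent No compatibility with gradings, filtrations or coproducts is assumed. The statement fails in the degeneration $q_3\to1$, which yields the enveloping algebra of the Lie algebra $[w_x,w_y]=(v^{\det(x,y)}-v^{-\det(x,y)})w_{x+y}$ (\cite{MSa}). There, every integer matrix $\gamma$ with $\det\gamma\neq0$ embeds the algebra with parameter $v^{\det\gamma}$ into the one with parameter $v$.

\subsection{Automorphisms and isomorphisms}

The following results are deduced from Theorem \ref{thm:main} in Subsection \ref{sub:consequences}.

\begin{theorem}\label{thm:aut}
We have $\CE_{q',c'}\cong\CE_{q,c}$ if and only if
\begin{equation}\label{eqn:criterion}
q'=q^{\det\gamma}\qquad\text{and}\qquad (c')^2=(c\circ\gamma)^{2\det\gamma}
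\end{equation}
for some $\gamma\in GL_2(\BZ)$. There is an exact sequence
$$
1\to(\BK^*)^2\to\operatorname{Aut}(\CE_{q,c})\to\big\{\gamma\in SL_2(\BZ)\ \big|\ (c\circ\gamma)^2=c^2\big\}\to1
$$
and $\operatorname{Aut}(\CE_{q,1})=(\BK^*)^2\rtimes SL_2(\BZ)$.
\end{theorem}

\begin{theorem}\label{thm:toroidal}
Every non-trivial $\BK$-algebra endomorphism of $\U_q$ is an automorphism. For some $\gamma\in SL_2(\BZ)$, it sends each $\kappa_x$ to $\pm\kappa_{\gamma x}$ and each $u_x$ to $u_{\gamma x}$ times a central unit.
\end{theorem}

\begin{theorem}\label{thm:curves}
The Drinfeld doubles of the spherical Hall algebras of two elliptic curves over finite fields are isomorphic as $\mathbb{C}$-algebras if and only if the fields have the same cardinality and the curves are isogenous.
\end{theorem}

\subsection{Techniques}

Studying homomorphisms through leading terms for a varying filtration goes back to \cite{D}; see \cite{MSi} for a recent version involving character varieties. The algebra $\CE_{q,c}$ has infinite Gelfand-Kirillov dimension and only scalar units, so we cannot count dimensions or recover the grading from units. Instead, we use the relation
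$$
[e_{k+3},e_k]=\bar s\,e_{k+2}e_{k+1}-s\,e_{k+1}e_{k+2},\qquad s\neq\bar s
$$
between the elements $e_k=u_{(1,k)}$. It has no non-zero solutions in a commutative domain, yet for large $k$ it survives the passage to leading terms in every discrete filtration that we consider.

Suppose that the image $a$ of $u_{(0,-2)}$ under a homomorphism involves more than one direction in the plane. We cut the plane into finitely many sectors adapted to $a$, and degenerate the target to the tensor product of the corresponding wedge subalgebras. In this degeneration, the leading term of $a$ has a commutative centralizer, which contains a solution of the relation above. This contradiction shows that homomorphisms respect slope subalgebras, and the rest of the proof is a direct analysis of commutators.

\section{The elliptic Hall algebra}

\noindent We recall the presentation of $\CE_{q,c}$, its symmetries and its basis. We then record the property of commutators on which all later arguments are based.

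\subsection{Basic notations}

Given \eqref{eqn:data}, let
$$
\alpha_k=\frac{(1-q_1^k)(1-q_2^k)(1-q_3^k)}k,\qquad s=q_1+q_2+q_3,\qquad\bar s=q_1^{-1}+q_2^{-1}+q_3^{-1}
$$
Then $\alpha_k\neq0$ for all $k\geq1$, and $\alpha_1=\bar s-s$. For $x\in\BZ^2\setminus0$, let $d(x)$ be the greatest common divisor of its coordinates, and call $x$ \emph{primitive} if $d(x)=1$. All rays and lines pass through the origin and have rational slope.

A choice of real argument for $x$ determines the integer
$$
\omega(x)=\left\lceil\frac{\arg x}\pi-\frac12\right\rceil
$$
which increases by $1$ under a counterclockwise half-turn. If $\det(x,y)>0$, choose arguments with $\arg x<\arg(x+y)<\arg y<\arg x+\pi$ and set
$$
\beta(x,y)=\omega(x+y)\cdot(x+y)-\omega(x)\cdot x-\omega(y)\cdot y\ \in\ \{0,x,-y\}
$$
This vector does not depend on the choice.

\subsection{Generators and relations}

\begin{definition}
(\cite{BS,SV2}) The algebra $\CE=\CE_{q,c}$ is generated by $\{u_x\}_{x\in\BZ^2\setminus0}$ modulo the following relations. If $\det(x,y)=0$, then
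\begin{equation}\label{eqn:rel 1}
[u_y,u_x]=\delta_{x+y,0}\,\frac{c(x)-c(x)^{-1}}{\alpha_{d(x)}}
\end{equation}
If $\det(x,y)>0$, at least one of $x,y$ is primitive, and the triangle with vertices $0,x,x+y$ has no interior lattice points, then
\begin{equation}\label{eqn:rel 2}
[u_y,u_x]=c(\beta(x,y))\,\frac{\theta_{x+y}}{\alpha_1}
\end{equation}
Here $1+\sum_{k\geq1}\theta_{kz}\xi^k=\exp\left(\sum_{k\geq1}\alpha_ku_{kz}\xi^k\right)$ for all primitive $z$.
\end{definition}

\noindent The algebra $\CE$ is $\BZ^2$-graded, with $u_x$ in degree $x$. We refer to the two coordinates of the degree as horizontal and vertical. Abbreviate
$$
e_k=u_{(1,k)},\quad f_k=u_{(-1,k)},\quad p_k=u_{(0,k)},\quad c_1=c(1,0),\quad c_2=c(0,1)
$$
For $j>0$, relation \eqref{eqn:rel 2} gives
\begin{equation}\label{eqn:special}
[p_j,e_k]=e_{k+j},\qquad[p_{-j},e_k]=-c_2^{-j}e_{k-j},\qquad[f_0,e_j]=\frac{c_1\theta_{(0,j)}}{\alpha_1}
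\end{equation}
It also shows that
\begin{equation}\label{eqn:farey}
[u_x,u_y]\in\BK^*u_{x+y}\qquad\text{if }\det(x,y)=\pm1
\end{equation}
and that every $\theta_z$ is a multiple of a commutator of two generators with primitive indices. Hence $e_0,f_0,p_1,p_{-1}$ generate $\CE$.

Two more instances of \eqref{eqn:rel 2} are
$$
[e_{k+2},e_k]=\frac{\alpha_2}{\alpha_1}u_{(2,2k+2)}+\frac{\alpha_1}2e_{k+1}^2,\qquad[p_1,u_{(2,2k+2)}]=u_{(2,2k+3)}=[e_{k+2},e_{k+1}]
$$
Applying $\ad p_1$ to the first one and using $2\alpha_2/\alpha_1=2+s+\bar s$, we recover the familiar quadratic relation
\begin{equation}\label{eqn:quadratic}
[e_{k+3},e_k]=\bar s\,e_{k+2}e_{k+1}-s\,e_{k+1}e_{k+2}
\end{equation}

\subsection{Standard isomorphisms}\label{sub:standard}

The following assignments give isomorphisms.

\begin{itemize}
\item \emph{Rescalings.} For a character $\lambda:\BZ^2\to\BK^*$, the map $u_x\mapsto\lambda(x)u_x$ is an automorphism of $\CE_{q,c}$.

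\item \emph{Sign changes.} For a character $\chi:\BZ^2\to\{\pm1\}$, the map $u_x\mapsto\chi(x)^{\omega(x)}u_x$ is an isomorphism $\CE_{q,c\chi}\to\CE_{q,c}$.

\item \emph{Lattice symmetries.} Let $\gamma\in GL_2(\BZ)$ have determinant $\varepsilon$, and lift it to the universal cover of $\mathbb{R}^2\setminus0$. Then $m(x)=\varepsilon\omega(\gamma x)-\omega(x)$ depends only on the line through $x$. With $c'=(c\circ\gamma)^\varepsilon$, the map
$$
u_x\mapsto\varepsilon\,c'(x)^{m(x)}u_{\gamma x}
$$
is an isomorphism $\CE_{q^\varepsilon,c'}\to\CE_{q,c}$.
\end{itemize}

\noindent In each case, \eqref{eqn:rel 1}-\eqref{eqn:rel 2} are checked by substituting the formula for $\beta$. For $\varepsilon=-1$, one also uses that inverting $q$ changes the sign of every $\alpha_k$. The inverse of each map is a map of the same kind. Compositions of these maps will be called \emph{standard isomorphisms}.

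\subsection{Convex monomials}

The vectors $z_1,\dots,z_r$ will be called the \emph{steps} of the monomial $u_{z_1}\cdots u_{z_r}$. Fix a starting ray. The monomial is \emph{convex} if its steps are listed counterclockwise from this ray, within one full turn, with steps on the same ray sorted by length. The following is the only structural result that we quote.

\begin{theorem}\label{thm:pbw}
(\cite[Sections 5 and 6]{BS}, \cite[Section 1]{SV2}) For any starting ray, the convex monomials form a basis of $\CE$. The subalgebra $\CE^>$ generated by $\{e_k\}_{k\in\BZ}$ is spanned by the monomials whose steps run counterclockwise in the open right half-plane, and its structure constants do not depend on $c$. Likewise, $\U_q$ is free over $\BK[\kappa_x]_{x\in\BZ^2}$ on the convex monomials.
\end{theorem}

\noindent The references treat the $q_i$ as indeterminates or as Frobenius eigenvalues. However, the reordering procedure of \cite{BS} only divides by integers and by the $\alpha_k$. Thus, convex monomials span over $\mathbb{Q}[q_1^{\pm1},q_2^{\pm1},\alpha_k^{-1},\kappa_x]$, and they are independent because they are so over the fraction field. The theorem follows for all \eqref{eqn:data} by specialization.

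\subsection{Commutators}

\begin{proposition}\label{prop:commutator}
If $\det(x,y)\neq0$, then $[u_x,u_y]$ is non-zero, and it is a linear combination of monomials whose steps satisfy
\begin{equation}\label{eqn:steps}
z_i=a_ix+b_iy,\qquad a_i,b_i>0,\qquad\sum_ia_i=\sum_ib_i=1
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqn:special}, every $\ad p_j$ preserves $\CE^>$. Transporting this fact by $SL_2(\BZ)$, we see that $[u_x,u_y]$ is a combination of monomials whose steps run counterclockwise in the open half-plane that is bounded by $\mathbb{R}x$ and contains $y$. The same holds with $x$ and $y$ interchanged. Both sets of monomials belong to the convex basis with starting ray $-x-y$, so the two expansions coincide. Hence all steps lie in the open cone spanned by $x$ and $y$, and \eqref{eqn:steps} follows from the grading.

For the non-vanishing, we may move $x,y$ into the open right half-plane, and then assume $c=1$. We use the rank one case of the homomorphisms of \cite{SV1}, which we verify directly. After extending $\BK$, let $v^2=q_1$ and $\{n\}=v^n-v^{-n}$. Consider the quantum torus with multiplication $U_xU_y=v^{\det(x,y)}U_{x+y}$, and send
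$$
u_z\mapsto-U_z/\{d(z)\}
$$
For primitive $z$, the generating series of the $\theta_{kz}$ goes to
$$
\frac{(1-vq_2U_z\xi)(1-vq_3U_z\xi)}{(1-vU_z\xi)(1-v^{-1}U_z\xi)}=1-\alpha_1\sum_{k\geq1}\frac{\{k\}}{\{1\}^2}U_{kz}\xi^k
$$
In the setting of \eqref{eqn:rel 2}, the numbers $d(x),d(y),d(x+y)$ are pairwise coprime divisors of $\det(x,y)$. By Pick's formula their sum is $\det(x,y)+2$, so two of them equal $1$ and the third equals $\det(x,y)$. Therefore both sides of \eqref{eqn:rel 2} go to $-\{d(x+y)\}\{1\}^{-2}U_{x+y}$, and our assignment is a homomorphism. Since $q_1$ is not a root of unity, $U_x$ and $U_y$ do not commute when $\det(x,y)\neq0$.
\end{proof}

\section{Wedges and degenerations}

\noindent We degenerate $\CE$ to tensor products of wedge subalgebras and compute certain centralizers. The goal is Proposition \ref{prop:no string}, which prevents solutions of \eqref{eqn:quadratic} from commuting with an element that is spread over all the wedges.

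\subsection{Wedges}

The \emph{length} of a monomial is the sum of the Euclidean norms of its steps. By \eqref{eqn:rel 1} and \eqref{eqn:steps}, swapping two adjacent factors changes a monomial by strictly shorter ones, and only finitely many monomials lie below a given length. Thus, for any total order on $\BZ^2\setminus0$, the ordered monomials of length $\leq L$ span the same space as all monomials of length $\leq L$. Their number does not depend on the order, so Theorem \ref{thm:pbw} implies that ordered monomials form a basis for any order.

A \emph{sector} is an open convex cone of angle $\leq\pi$ bounded by two rays. The \emph{wedge subalgebra} $\CE_I$ of a sector $I$ is generated by $\{u_z\}_{z\in I}$. By \eqref{eqn:steps}, the ordered monomials with steps in $I$ form a basis of $\CE_I$. We write $\CE_I^+$ for the span of the non-empty ones. For primitive $x$, the \emph{slope subalgebra}
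$$
\Lambda_x=\BK[u_x,u_{2x},u_{3x},\dots]
$$
is a polynomial ring. We will identify rays with primitive vectors.

Throughout this Section, $\CR$ denotes either $\CE$, or a tensor product of algebras $\CE_I$ and $\Lambda_x$ for pairwise disjoint sectors and rays. Thus $\CR$ has a basis of ordered monomials, and each $[u_x,u_y]$ is either $0$ or given by the same formula as in $\CE$. These formulas are defining relations, since they suffice to reorder any monomial. We fix an order once and for all. The \emph{directions} of $a\in\CR$ are the rays of the steps that occur in its expansion, and the length of $a$ is the largest length of a monomial in that expansion.

\subsection{Weights}

A \emph{weight} on $\CR$ assigns to each generator $u_z$ an element $w(z)$ of a totally ordered abelian group. We extend it additively to monomials, and require all monomials in $[u_x,u_y]$ to have weight $\leq w(x)+w(y)$. Let $w(a)$ be the largest weight in the expansion of $a\neq0$. Reordering never increases weights, so we obtain an algebra filtration. The algebra $\gr\CR$ has the same monomial basis, and the leading term $\bar a\in\gr\CR$ is the part of the expansion of $a$ of weight $w(a)$.

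For example, length is a weight whose associated graded algebra is a commutative polynomial ring. Hence $\CR$ is a domain with only scalar units, and more precisely
\begin{equation}\label{eqn:domain}
\sigma AB-\tau BA\neq0\qquad\text{for all non-zero }A,B\in\CR\text{ and all scalars }\sigma\neq\tau
\end{equation}
All other weights will take values in $\BZ^2$, ordered lexicographically.

\begin{lemma}\label{lem:cut}
Let a ray $t$ cut a sector $I$ into sectors $I',I''$, and let $\lambda',\lambda''\geq0$ be integers, not both zero. Then
\begin{equation}\label{eqn:cut}
w(z)=\begin{cases}(\lambda'|\det(t,z)|,0)&\text{if }z\in I'\\(0,1)&\text{if }\det(t,z)=0\\(\lambda''|\det(t,z)|,0)&\text{if }z\in I''\end{cases}
\end{equation}
is a weight on $\CE_I$, and $\gr\CE_I=\CE_{I'}\otimes\Lambda_t\otimes\CE_{I''}$ as algebras.

If instead $I',I''$ are the two half-planes bounded by $\mathbb{R}t$, then \eqref{eqn:cut} is a weight on $\CE$, and $\gr\CE=\CE_{I'}\otimes\Lambda_t\otimes\CE_{I''}\otimes\Lambda_{-t}$.
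\end{lemma}

\begin{proof}
We compare the monomials in $[u_x,u_y]$ with $w(x)+w(y)$, using \eqref{eqn:steps}. If $x,y$ both lie in $I'$ or both lie in $I''$, the weights are equal. If exactly one of $x,y$ lies on $\mathbb{R}t$, the first component is unchanged and the second drops. If $x\in I'$ and $y\in I''$ are not collinear, the first component drops, because $w_1(ax+by)<aw_1(x)+bw_1(y)$ for $a,b>0$. Finally, $[u_x,u_{-x}]$ is a scalar, while $w(x)+w(-x)>0$. Thus, the only commutators that survive in the associated graded algebra are those within $I'$ and within $I''$.
\end{proof}

\subsection{Derivations}

If $x$ is a lattice point on a boundary ray of a sector $J$, then $\ad u_x$ preserves $\CE_J^+$ by \eqref{eqn:steps}.

\begin{lemma}\label{lem:injective}
Let $x$ and $J$ be as above.
\begin{enumerate}
\item[(a)] The map $\ad u_x$ is injective on $\CE_J^+$.
\item[(b)] Let $b\in\CE_J^+$ be homogeneous. If each of $b$ and $[u_x,b]$ lies in a slope subalgebra, then $b$ is a multiple of a single generator $u_z$.
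\end{enumerate}
\end{lemma}

\begin{proof}
Take $0\neq b\in\CE_J^+$, and let $y$ be its direction closest to $x$. Cut $J$ along $y$, with $J'$ the part between $y$ and $x$, and consider the weight \eqref{eqn:cut} with $\lambda'=1$ and $\lambda''=0$. Then $w(b)=(0,r)$ for some $r\geq1$. Let $h=|\det(y,x)|$.

By \eqref{eqn:steps}, the element $[u_x,u_{iy}]$ lies in $\CE_{J'}$ and all its monomials have weight $(h,0)$. For $z\in J''$, the monomials of $[u_x,u_z]$ have first weight component $<h$. The Leibniz rule shows that $[u_x,b]$ has weight at most $(h,r-1)$, and that its image in this component of $\gr\CE_J$ is
$$
\sum_{i\geq1}[u_x,u_{iy}]\otimes\frac{\partial\bar b}{\partial u_{iy}}\ \in\ \CE_{J'}\otimes(\Lambda_y\otimes\CE_{J''})
$$
The commutators $[u_x,u_{iy}]$ are non-zero by Proposition \ref{prop:commutator}, and they have distinct degrees. Some partial derivative is non-zero because $r\geq1$. Hence $w([u_x,b])=(h,r-1)$, which proves (a).

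In the setting of (b), the degree of $[u_x,b]$ does not lie on the ray $y$. So this element has no steps on $y$, and therefore $r=1$. A homogeneous linear element of $\Lambda_y$ is a multiple of a generator.
\end{proof}

\subsection{Centralizers}

A \emph{subdivision} is a finite set $T$ of rays that contains two opposite rays. It cuts the plane into sectors, and we set
$$
\CE_T=\bigotimes_{t\in T}\Lambda_t\ \otimes\bigotimes_{I\text{ sector of }T}\CE_I
$$

\begin{lemma}\label{lem:centralizer}
(a) The centralizer in $\CE$ of any $a\in\Lambda_x\setminus\BK$ is contained in $\Lambda_x\Lambda_{-x}$.

\noindent (b) If $a\in\CE_T$ has no direction in $T$ and exactly one direction in each sector of $T$, then its centralizer in $\CE_T$ is commutative.
\end{lemma}

\begin{proof}
We treat both cases together, with $\CR=\CE$ or $\CE_T$. Call the directions of $a$ \emph{marked}, and let $\Lambda\ni a$ be the polynomial ring on the generators along marked rays. The rest of the plane splits into pieces $J$. In (a), these are two half-planes and the ray $-x$. In (b), they are the rays of $T$ and the two parts into which each sector is cut by its marked ray. Write $\CE_J=\Lambda_J$ if $J$ is a ray. Multiplication gives a vector space isomorphism
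$$
M\otimes\Lambda\xrightarrow{\sim}\CR,\qquad M=\bigotimes_J\CE_J
$$
For each generator $u_z$ of $\Lambda$, the derivation $D_z=\ad u_z$ preserves every $\CE_J$. It thus acts on $M$ as $\sum_JD_z^J$, where $D_z^J$ acts on the factor $\CE_J$ and raises its degree by $z$. At most one marked ray acts non-trivially on any given factor. The $D_z$ commute, so in multi-index notation we have
\begin{equation}\label{eqn:taylor}
[a,mg]=\sum_{\mu\neq0}D^\mu(m)\cdot\frac{\partial^\mu a}{\mu!}\,g\qquad\text{for }m\in M,\ g\in\Lambda
\end{equation}

Let $b$ commute with $a$, and let $J_0$ be a piece which is a sector. Write $b=b^0+b^+$ according to the decomposition $\CE_{J_0}=\BK\oplus\CE_{J_0}^+$. Formula \eqref{eqn:taylor} respects this decomposition, so $[a,b^+]=0$.

Let $x_0$ be the marked ray bounding $J_0$, and let $k$ be minimal such that $a$ involves $u_{kx_0}$. Grade $M\otimes\Lambda$ by applying a linear form to the degree of each factor $\CE_J$, with $\Lambda$ in degree $0$. We may choose these forms so that $D^{J_0}_{ix_0}$ has degree $i$, and every other non-zero $D_z^J$ has degree $>k$. The lowest degree component of the operator \eqref{eqn:taylor} is then
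$$
D^{J_0}_{kx_0}\otimes\frac{\partial a}{\partial u_{kx_0}}
$$
By Lemma \ref{lem:injective}(a), it is injective on the summand containing $b^+$. Hence $b^+=0$.

As this holds for all $J_0$, the element $b$ only involves the marked rays and the pieces which are rays. This proves (a). It also proves (b), since the corresponding generators of $\CE_T$ commute with each other.
\end{proof}

\subsection{Strings}

Fix two scalars $\sigma\neq\tau$, which need not be related to $q$.

\begin{definition}
A \emph{string} in $\CR$ is a sequence of non-zero elements $G_k$, defined for all large integers $k$, whose lengths are $O(k)$ and which satisfy
\begin{equation}\label{eqn:string}
[G_{k+3},G_k]=\sigma G_{k+2}G_{k+1}-\tau G_{k+1}G_{k+2}
\end{equation}
\end{definition}

\noindent By \eqref{eqn:domain}, no commutative subalgebra of $\CR$ contains a string.

\begin{lemma}\label{lem:string}
Let $w$ be a $\BZ^2$-valued weight on $\CR$ whose components are $O(\|z\|)$, such that $\gr\CR=\CE_T$ for some subdivision $T$. Then the leading terms of any string in $\CR$ form a string in $\CE_T$.
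\end{lemma}

\begin{proof}
Let $g_k=w(G_k)$, and note that both components of $g_k$ are $O(k)$. By \eqref{eqn:domain} applied in $\CE_T$, the right-hand side of \eqref{eqn:string} has weight exactly $g_{k+1}+g_{k+2}$. Therefore
\begin{equation}\label{eqn:convex}
g_{k+1}+g_{k+2}\leq g_k+g_{k+3}
\end{equation}
which says that $g_{k+2}-g_k$ is non-decreasing. Its first component is a non-decreasing sequence of integers, which is bounded because $g_k=O(k)$, and so is eventually constant. From that point on, the same reasoning applies to the second component. Thus \eqref{eqn:convex} is an equality for large $k$, and \eqref{eqn:string} passes to the leading terms. Taking leading terms does not increase length.
\end{proof}

\noindent The next lemma will ensure that a leading term does not lose any sector.

\begin{lemma}\label{lem:balance}
Let $S\subset\BZ_{\geq0}^r$ be a finite set on which no coordinate vanishes identically. There is a linear form with positive integer coefficients, such that no coordinate vanishes identically on the subset of $S$ where the form is maximal.
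\end{lemma}

\begin{proof}
Let $P$ maximize the product of the coordinates on the convex hull of $S$. Then all $P_i>0$, and the form with coefficients $1/P_i$ is maximal at $P$. It is therefore maximal on the smallest face $F$ containing $P$. The forms that are maximal on all of $F$ make up a rational polyhedral cone. This cone meets the open positive orthant, so it contains an integer point of that orthant. Such a form works, because $P$ is a convex combination of points of $S\cap F$.
\end{proof}

\begin{proposition}\label{prop:no string}
If $a\in\CE_T$ has no direction in $T$ and at least one direction in each sector of $T$, then the centralizer of $a$ contains no string.
\end{proposition}

\begin{proof}
We induct on the number of directions of $a$ minus the number of sectors of $T$. If this difference is $0$, apply Lemma \ref{lem:centralizer}(b).

Otherwise, some sector $I$ contains two directions of $a$. Cut it into $I',I''$ along a ray $t$ which lies between these two and is not a direction of $a$, and let $T'=T\cup\{t\}$. For every sector $J$ of $T'$, choose an integral linear form $\ell_J$ that is positive on $J$, taking $\ell_J=\pm\det(t,-)$ for $J=I',I''$. To each monomial of $a$, associate the vector
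$$
\Big(\sum_{\text{steps }z\in J}\ell_J(z)\Big)_{J\text{ sector of }T'}
$$
Let $(\lambda_J)$ be the form provided by Lemma \ref{lem:balance} for this set of vectors. Define
$$
w(z)=(\lambda_J\ell_J(z),0)\text{ for }z\in J,\qquad w(z)=(0,1)\text{ for }z\text{ on a ray of }T'
$$
This is the weight \eqref{eqn:cut} on the factor $\CE_I$, and a grading on all other factors of $\CE_T$. Hence $\gr\CE_T=\CE_{T'}$. The directions of $\bar a$ are among those of $a$, and by the choice of $(\lambda_J)$ there is one in every sector of $T'$. If a string commuted with $a$, its leading terms would form a string commuting with $\bar a$, by Lemma \ref{lem:string}. This contradicts the induction hypothesis.
\end{proof}

\section{Homomorphisms}\label{sec:hom}

\noindent We now prove Theorem \ref{thm:main}. Fix a non-trivial homomorphism
$$
\ph:\CE_{q',c'}\longrightarrow\CE=\CE_{q,c}
$$
We show in turn that $\ph$ respects slope subalgebras, that it sends generators to generators, and that it does so through a matrix in $GL_2(\BZ)$. At every stage we are free to compose $\ph$ with standard isomorphisms on either side.

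\subsection{Non-triviality}

If $\ph(u_x)$ were a scalar for some primitive $x$, then \eqref{eqn:farey} would give $\ph(u_y)=0$ whenever $\det(x,y)=\pm1$. Iterating, $\ph$ would kill all generators with primitive indices, hence all $\theta_z$, hence all $u_z$. Therefore
\begin{equation}\label{eqn:non-scalar}
\ph(u_x)\notin\BK\qquad\text{for all primitive }x
\end{equation}
Write $G_k=\ph(e_k)$. Since $G_{k+1}=[\ph(p_1),G_k]$, the length of $G_k$ is $O(k)$ as $k\to\infty$. By \eqref{eqn:quadratic}, these elements form a string for $(\sigma,\tau)=(\bar s',s')$.

\subsection{Slope subalgebras}

\begin{proposition}\label{prop:slopes}
For every primitive $x$, there is a primitive $y$ such that
$$
\ph(u_{2x})\in\Lambda_y\setminus\BK\qquad\text{and}\qquad\ph(u_x)\in\Lambda_y\Lambda_{-y}
$$
\end{proposition}

\begin{proof}
We may assume $x=(0,-1)$. Let $a=\ph(p_{-2})$. By \eqref{eqn:special},
\begin{equation}\label{eqn:lowering}
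[a,G_{k+2}]\in\BK^*G_k
\end{equation}
so $a$ is not a scalar. Suppose it has two distinct directions. Choose a line $\mathbb{R}t$ which separates them and contains no direction of $a$. To each monomial of $a$, associate the two sums of $|\det(t,z)|$ over its steps $z$ on either side of the line. Lemma \ref{lem:balance} provides $\lambda',\lambda''>0$ such that, for the weight \eqref{eqn:cut}, the leading term
$$
\bar a\in\gr\CE=\CE_{\{t,-t\}}
$$
has a direction in each half-plane. In particular, the first component of $w(a)$ is positive.

The first component of $w(G_k)$ is non-negative for all $k$, and $w(G_{k+2})-w(G_k)$ is eventually constant by the proof of Lemma \ref{lem:string}. The first component of this constant must then be non-negative. Thus
$$
w(G_k)<w(a)+w(G_{k+2})\qquad\text{for large }k
$$
and \eqref{eqn:lowering} shows that the string $(\bar G_k)$ commutes with $\bar a$. This contradicts Proposition \ref{prop:no string}.

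Hence $a$ has a single direction $y$. As $\ph(p_{-1})$ commutes with $a$, it lies in $\Lambda_y\Lambda_{-y}$ by Lemma \ref{lem:centralizer}(a).
\end{proof}

\subsection{Generators}

\begin{proposition}\label{prop:generators}
There is an integer matrix $\gamma$ with $\det\gamma\neq0$, such that $\ph(u_x)\in\BK^*u_{\gamma x}$ for all primitive $x$.
\end{proposition}

\begin{proof}
We first show that $\ph(u_x)$ is a multiple of a generator. We may assume that $x=(1,0)$ and, by Proposition \ref{prop:slopes}, that $a=\ph(p_2)$ is a non-scalar element of $\BK[p_1,p_2,\dots]$. The same Proposition shows that each $G_k$ lies in the subalgebra attached to some line $L_k$.

No $L_k$ is vertical. Indeed, $\ph(p_1)$ lies in the subalgebra of the vertical line by Lemma \ref{lem:centralizer}(a). If some $G_k$ did as well, so would all later terms. Their leading terms for the weight \eqref{eqn:cut} with $t=(0,1)$ would then form a string in the commutative algebra $\Lambda_t\otimes\Lambda_{-t}$, which is impossible.

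Let $\nu_k\in\mathbb{Q}$ be the slope of $L_k$, and let $\CE^<$ be the wedge subalgebra of the left half-plane. Then
$$
G_k=\sum_{n,m\geq0}G_k^{n,m},\qquad G_k^{n,m}\in\CE^>_{(n,n\nu_k)}\otimes\CE^<_{(-m,-m\nu_k)}
$$
Let us compute $G_2=[a,G_0]$ inside $\CE^>\otimes\CE^<\otimes\BK[p_1,p_2,\dots]$ by formula \eqref{eqn:taylor}, which preserves the pair $(n,m)$. Let $j$ be minimal such that $a$ involves $p_j$, and let $D=\ad p_j$. The part of $[a,G_0^{n,m}]$ in which the vertical degree of $\CE^>\otimes\CE^<$ has increased by exactly $j$ is
\begin{equation}\label{eqn:lowest}
\Big((D\otimes1+1\otimes D)\,G_0^{n,m}\Big)\otimes\frac{\partial a}{\partial p_j}
\end{equation}
Suppose that $G_0^{n,m}\neq0$ and $(n,m)\neq(0,0)$. By Lemma \ref{lem:injective}(a), the term of \eqref{eqn:lowest} with $D\otimes1$ is non-zero if $n>0$, and the term with $1\otimes D$ is non-zero if $m>0$. These terms have different degrees in the factor $\CE^>$. On the other hand, $G_2^{n,m}$ is homogeneous in each of the first two factors, and scalar in the third. We conclude that
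$$
nm=0,\qquad\frac{\partial a}{\partial p_j}\in\BK^*,\qquad G_2^{n,m}=\frac{\partial a}{\partial p_j}\,[p_j,G_0^{n,m}],\qquad\nu_2-\nu_0=\frac j{n-m}
$$
The first and last equalities determine $(n,m)$. Moreover, $G_0^{0,0}=0$ because $G_0=[a,G_{-2}]$. Thus $G_0$ is a homogeneous element of a slope subalgebra, and so is $[p_j,G_0]$. By Lemma \ref{lem:injective}(b), $G_0$ is a multiple of a generator.

We have shown that $\ph(u_x)\in\BK^*u_{x'}$ for some function $x\mapsto x'$ on primitive vectors. By \eqref{eqn:farey}, we have $(x+y)'=x'+y'$ whenever $\det(x,y)=\pm1$. This implies $(-x)'=-x'$, and then the Euclidean algorithm shows that $x'=\gamma x$ for an integer matrix $\gamma$. If $\gamma$ were singular, then $\ph(e_1)=[\ph(p_1),\ph(e_0)]$ would be a scalar by \eqref{eqn:rel 1}, contrary to \eqref{eqn:non-scalar}.
\end{proof}

\subsection{The determinant}

\begin{proposition}\label{prop:determinant}
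The matrix $\gamma$ lies in $GL_2(\BZ)$.
\end{proposition}

\begin{proof}
After a lattice symmetry of the target, we have $\gamma(0,1)=(0,j)$ and $\gamma(1,0)=(n,d_0)$ with $j,n>0$. It suffices to prove that $n=1$. Indeed, this says that $|\det\gamma|=d(\gamma x)$ for $x=(0,1)$, and then the same holds for every primitive $x$ by a symmetry of the source. Hence all entries of $\gamma$ are divisible by $\det\gamma$, which forces $\det\gamma=\pm1$.

Consider the commuting operators $D_i=\ad p_i$ on the part of $\CE^>$ of horizontal degree $n$. By \eqref{eqn:special} in the source, $u_{(n,d_0)}$ is an eigenvector of $D_{-j}D_j$. Let $V$ be the corresponding eigenspace. It is graded and preserved by $D_1$.

\begin{claim}\label{claim:eigen}
Every homogeneous $b\in V$ lies in a slope subalgebra.
\end{claim}

\noindent Assuming the Claim, Lemma \ref{lem:injective}(b) shows that all homogeneous elements of $V$ are multiples of generators. Since $D_1$ is injective, $u_{(n,d)}\in V$ for all $d\geq d_0$. Choose $d=nk-1$ with $k$ large. Then relation \eqref{eqn:rel 2} gives
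$$
D_1u_{(n,nk-1)}=\theta_{(n,nk)}/\alpha_1
$$
The right-hand side contains $e_k^n$ with a non-zero coefficient, so it is a multiple of a generator only if $n=1$.

It remains to prove Claim \ref{claim:eigen}. Let $t$ be the ray containing the degree of $b$, and suppose $b\notin\Lambda_t$. Cut the right half-plane along $t$ into an upper sector $I'$ and a lower sector $I''$, and consider the weight \eqref{eqn:cut} with $\lambda'=1$ and $\lambda''=0$. A monomial of $b$ with a step outside $t$ has steps on both sides of $t$, so
$$
\bar b\in\CE_{I'}^+\otimes\Lambda_t\otimes\CE_{I''}^+
$$
Let $h=\det(t,(0,j))>0$. By \eqref{eqn:steps}, we have $w(D_ju_z)\leq w(z)+(h,0)$, with equality only for $z\in I'$. Similarly, $w(D_{-j}u_z)\leq w(z)$, with equality only for $z\in I''$. Hence the component of $D_{-j}D_jb$ of weight $w(b)+(h,0)$ is
$$
(D_j\otimes1\otimes D_{-j})\,\bar b
$$
which is non-zero by Lemma \ref{lem:injective}(a). So $D_{-j}D_jb$ has larger weight than $b$, and cannot be a multiple of it.
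\end{proof}

\subsection{The parameters}\label{sub:parameters}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:generators} and \ref{prop:determinant}, after a lattice symmetry and a rescaling we may assume that
$$
\ph(e_0)=e_0,\qquad\ph(p_1)=p_1,\qquad\ph(f_0)=\lambda_1f_0,\qquad\ph(p_{-1})=\lambda_2p_{-1}
$$
for some $\lambda_1,\lambda_2\in\BK^*$. Then $\ph(e_k)=e_k$ for $k\geq0$, so these elements satisfy \eqref{eqn:quadratic} for both $q$ and $q'$. As $e_1e_2$ and $e_2e_1$ are linearly independent, we get $s'=s$ and $\bar s'=\bar s$. Hence $q'=q$.

Applying $\ph$ to the relations $[f_0,e_1]=c_1'p_1$ and $[p_{-1},e_1]=-e_0/c_2'$ of the source, we find
$$
\lambda_1=c_1'/c_1,\qquad\lambda_2=c_2/c_2'
$$
Relation \eqref{eqn:rel 1} gives $\lambda_i(c_i-1/c_i)=c_i'-1/c_i'$ for $i=1,2$. Together, these formulas imply $(c_i')^2=c_i^2$. After a sign change, which fixes $e_0$ and $p_1$, we may therefore assume $c'=c$. Then $\lambda_1=\lambda_2=1$, so $\ph$ fixes a set of generators and is the identity.
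\end{proof}

\subsection{Consequences}\label{sub:consequences}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
A standard isomorphism with matrix $\gamma$ satisfies \eqref{eqn:criterion}. Conversely, if \eqref{eqn:criterion} holds, then a sign change and a lattice symmetry provide an isomorphism with matrix $\gamma$. We have $q\neq q^{-1}$ because $s\neq\bar s$, so automorphisms have $\det\gamma=1$. An automorphism with $\gamma=1$ is a rescaling, by the argument of Subsection \ref{sub:parameters} with $c'=c$. When $c=1$, the maps $u_x\mapsto u_{\gamma x}$ split the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toroidal}]
Let $Z=\BK[\kappa_x]_{x\in\BZ^2}$, with fraction field $\BK'$. By Theorem \ref{thm:pbw}, $\U_q$ embeds in the $\BK'$-algebra $\CE_{q,\kappa}$, whose units are scalars. Thus an endomorphism $\ph$ sends each $\kappa_x$ to a unit $c'(x)$ of $Z$. The elements $\ph(u_x)$ then define a non-trivial $\BK'$-algebra homomorphism $\CE_{q,c'}\to\CE_{q,\kappa}$, which is standard by Theorem \ref{thm:main}.

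Hence there are $\gamma\in SL_2(\BZ)$ and a character $\lambda:\BZ^2\to(\BK')^*$, such that $c'(x)=\pm\kappa_{\gamma x}$ and $\ph(u_x)$ equals $\lambda(x)u_{\gamma x}$ times a unit of $Z$. Both $\lambda(x)$ and $\lambda(-x)=\lambda(x)^{-1}$ must lie in $Z$, so they are units. It follows that $\ph$ is surjective. It is injective because it restricts to an automorphism of $Z$ and becomes an isomorphism over $\BK'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let an elliptic curve over a field with $Q$ elements have Frobenius eigenvalues $\rho,\bar\rho$. By \cite[Section 5]{BS}, the algebra in question is $\CE_{q,1}$ with $q=(\rho,\bar\rho,Q^{-1})$. Exactly two entries of such a triple have absolute value $>1$, so no such triple is the inverse of another. By Theorem \ref{thm:aut}, two of these algebras are isomorphic if and only if they share $Q$ and $\{\rho,\bar\rho\}$. By Tate's theorem (\cite{T}), elliptic curves over the same finite field have the same Frobenius eigenvalues if and only if they are isogenous.
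\end{proof}

\end{document}
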